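\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Outer Billiards, the Arithmetic Graph, and Orbits that Escape in Both Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}

\begin{document}
\maketitle

\section{Introduction}

Let $P$ be a bounded convex set in the plane. The {\it outer billiards map\/} $\psi$ reflects a point $z \notin P$ in the point where a support line through $z$ touches $P$. Of the two such lines, we use the one that has $P$ on its right, as seen from $z$. Neumann [{\bf N\/}] and Moser [{\bf M\/}] raised the question of whether an orbit can be unbounded. Moser thought of it as a simplified form of the question of the stability of the solar system.

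All orbits are bounded when $P$ is a quasi-rational polygon ([{\bf VS\/}], [{\bf K\/}], [{\bf GS\/}]) or a trapezoid ([{\bf G\/}], [{\bf L\/}]). Schwartz ([{\bf S1\/}], [{\bf S2\/}]) proved that there are unbounded orbits for the kite $K(A)$ with vertices
$$(-1,0), \qquad (0,1), \qquad (A,0), \qquad (0,-1),$$
whenever $A \in (0,1)$ is irrational. Dolgopyat and Fayad [{\bf DF\/}] found orbits of the half-disk that tend to infinity in forward time. Sorrentino [{\bf So\/}] has recently done the same for generic centrally symmetric strictly convex $C^1$ tables.

For polygons, the known unbounded orbits keep coming back. The Comet Theorem of [{\bf S2\/}] describes the unbounded {\it special\/} orbits of $K(A)$, those in $\R \times \Z_{\rm odd}$. Each one returns infinitely often to a fixed segment. For almost every $A$ there is an exceptional orbit, the ``cosmic ejector'', which tends to infinity in the future, but even this orbit returns infinitely often in the past. For the Penrose kite, Schwartz [{\bf S4\/}] went beyond the special orbits. He proved that every generic unbounded orbit accumulates on itself in at least one time direction, and he expects the same of the non-generic ones.

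These results leave open whether the simplest motion in celestial mechanics has a counterpart in polygonal outer billiards. Say that a {\it fly-by\/} is an orbit that comes in from infinity and goes back out to infinity. We have not seen the existence of fly-bys posed as a formal problem, but to our knowledge no polygon was known to have one. Our purpose is to show that they exist, already for quadrilaterals.

\begin{theorem}[Main Theorem]
\label{main}
Every open subinterval of $(3/4,1)$ contains uncountably many $A$ for which outer billiards on $K(A)$ has an orbit $\{z_m\}$, defined for all $m \in \Z$, such that
$$\lim_{m \to +\infty} |z_m|=\lim_{m \to -\infty} |z_m|=\infty.$$
More precisely, there is a constant $C$ such that, for all $R \geq 1$, at most $CR^3$ integers $m$ satisfy $|z_m| \leq R$.
\end{theorem}

In particular, the orbit is an infinite discrete closed subset of the plane. So the self-accumulation theorems of [{\bf S2\/}] and [{\bf S4\/}] do not extend to all orbits on all kites. Our parameters come from a nested construction, and we make no claim about typical $A$.

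The method comes from Schwartz's paper [{\bf S3\/}] on the regular octagon. There one lifts the pinwheel dynamics to a lattice path, the {\it arithmetic graph\/}, looks at a projection other than the one giving back the orbit, and analyzes this projection one scale at a time. We do this for the general orbit on a kite. In the right projection, the graph consists of the level curves of an explicit integer-valued function $h$. This function is the difference of two counting functions, each attached to a circle rotation. We choose the kite and the orbit so that $h$ splits into a bounded part and a sum of sawtooth functions with widely separated periods. The two counting functions then take turns holding up an infinite ridge of $h$. A level curve comes in along one side of the ridge and leaves along the other.

For special orbits, the planarity of the graph is the Embedding Theorem of [{\bf S2\/}], and [{\bf S5\/}] compares the graph with a model resembling corner percolation. The use of a height function built from one-dimensional walks is modeled on Pete's work [{\bf P\/}] on corner percolation. Hooper [{\bf Ho\/}] studied the version driven by rotations. The bounded remainder intervals we use go back to Hecke [{\bf He\/}]. We prove everything we need, and no step uses a computer.

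The paper is arranged as follows.
\begin{itemize}
\item {\bf The Arithmetic Graph:\/} In \S 2 we compute the graph for any kite and find its height function.
\item {\bf The Reference System:\/} In \S 3 we study the bounded part of the height function.
\item {\bf Choosing the Parameter:\/} In \S 4 we construct the kites and split the height function into scales.
\item {\bf The Fence and the Ridge:\/} In \S 5 we find two paths that no long level curve can cross.
\item {\bf The End of the Proof:\/} In \S 6 we trap a level curve between these paths.
\end{itemize}

\section{The Arithmetic Graph}

\subsection{The Pinwheel Map}

Set
$$a=\frac{1+A}{2}, \qquad \alpha=\frac{1-A}{1+A}.$$
We will often use the identities $a(1+\alpha)=1$ and $a(1-\alpha)=A$. Let
$$V_1=(1,0), \qquad V_2=(a,a), \qquad V_3=(0,1), \qquad V_4=V_3-V_1,$$
and let $P$ have vertices $0$, $V_1/2$, $V_2/2$, $V_3/2$. The affine map
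$$(x,y) \mapsto (2x+2y-1,\ 2x-2y)$$
carries $P$ to $K(A)$. It conjugates outer billiards on $P$ to the inverse of outer billiards on $K(A)$, so we may work with $P$. We have $\psi(z)=V-z$, where $V \in \{0,V_1,V_2,V_3\}$ depends on $z$.

Let $u_1=x+\alpha y$ and $u_2=\alpha x+y$. The pinwheel strips are
$$\Sigma_1=\{|u_1|<\tfrac12\}, \quad \Sigma_2=\{|u_2|<\tfrac12\}, \quad \Sigma_3=\{0<y<1\}, \quad \Sigma_4=\{0<x<1\}.$$
Let $\Lambda$ be the group generated by $V_1,V_2,V_3$. Call $\xi \in \R^2$ {\it admissible\/} if at no point of $\xi+\Lambda$ does $u_1$ or $u_2$ lie in $\frac12+\Z$, or $x$ or $y$ lie in $\Z$. In this case $\pm\xi+\Lambda$ misses the lines extending the sides of $P$. Hence every point of $\xi+\Lambda$ outside $P$ has an orbit defined for all time.

The next result is the standard description of distant orbits. Compare [{\bf S3\/}, \S 2.2].

\begin{lemma}[Pinwheel]
\label{pin}
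There is a constant $C_0$, locally uniform in $A$, with the following property. Let $\xi$ be admissible and let $z \in (\xi+\Lambda) \cap \Sigma_2$ satisfy $|z|>C_0$. Slide $z$ by an integer multiple of $V_3$ into $\Sigma_3$, then by one of $V_4$ into $\Sigma_4$, then by one of $V_1$ into $\Sigma_1$, then by one of $V_2$ into $\Sigma_2$. The forward $\psi^2$-orbit of $z$ reaches the resulting point in at most $C_0|z|$ steps, through points of norm between $|z|/C_0$ and $C_0|z|$.
\end{lemma}

\startproof
Write $\psi(z)=V-z$ and $\psi^2(z)=z+V'-V$. As a distant point $z$ goes counterclockwise around $P$, the pair $(V,V')$ runs through
$$(0,V_1),\ (0,V_2),\ (0,V_3),\ (V_1,V_3),\ (V_1,0),\ (V_2,0),\ (V_3,0),\ (V_3,V_1).$$
These pairs end, respectively, when $z$ crosses the lines
$$u_1=-\tfrac12,\ \ u_2=-\tfrac12,\ \ y=0,\ \ x=1,\ \ u_1=\tfrac12,\ \ u_2=\tfrac12,\ \ y=1,\ \ x=0.$$
Each line bounds a strip $\Sigma_k$. The current translation $V'-V=\pm V_k$ points into that strip and spans it exactly. So the first point of the orbit beyond the line lies in $\Sigma_k$. The orbit follows, to within a bounded error, half of a dilated copy of a fixed convex octagon centered at $0$. This gives the estimates.
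\endproof

We call the map in Lemma \ref{pin} a {\it half turn\/}.

\subsection{Formulas for the Kite}

Let $\xi=(\xi_x,\xi_y)$ be admissible. Adding a multiple of $V_1$, we arrange that $\delta=\xi_x-\xi_y$ lies in $[0,1)$. Define
\begin{equation}
\label{Fg}
\begin{gathered}
F^+(Y)=\lfloor \alpha Y+u_1(\xi)+\tfrac12 \rfloor, \qquad
F^-(Y)=\lfloor \alpha Y+u_2(\xi)+\tfrac12 \rfloor, \\
g(j)=\lfloor aj+\xi_x \rfloor-\lfloor aj+\xi_y \rfloor, \\
w(Y)=F^+(Y)-F^-(Y), \qquad v(Y)=F^+(Y+1)-F^-(Y).
\end{gathered}
\end{equation}
Since $u_1(\xi)-u_2(\xi)=(1-\alpha)\delta$, the functions $g,w,v$ take values in $\{0,1\}$.

We lift the point $\xi+iV_1+jV_2+kV_3$ to $(i,j,k) \in \Z^3$. The conditions for it to lie in $\Sigma_1,\Sigma_2,\Sigma_3,\Sigma_4$ are, respectively,
$$i+j=-F^+(k), \quad j+k=-F^-(i), \quad k=-\lfloor aj+\xi_y \rfloor, \quad i=-\lfloor aj+\xi_x \rfloor.$$
To a point $z \in \Sigma_2$ we give the {\it label\/} $(X,Y)=(k,i)$. The label determines the point. At $z$ we have $x-y=\delta+Y-X$, so $|z|$ is comparable to $|Y-X|$ when either is large.

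The slide along $V_3$ changes only $k$, and the slide along $V_4$ preserves $j$ and $i+k$. After these two slides, the third coordinate is $Y+g(j)$. The remaining slides change only $i$, and then only $j$. So the half turn changes the label $(X,Y)$ to $(Y',X')$, where
\begin{equation}
\label{step}
j=-X-F^-(Y), \qquad Y'=Y+g(j), \qquad X'=-j-F^+(Y').
\end{equation}
Define $S_1(X,Y)=(X',Y')$. This is a bijection of $\Z^2$, because $(X',Y')$ determines $j$. Let $\rho(X,Y)=(Y,X)$ and $S_2=\rho S_1 \rho$. The half turn is $\rho S_1$, and a full turn is $S_2S_1$. Our projection of the arithmetic graph is the path traced out by applying $S_1$ and $S_2$ alternately.

A {\it move\/} is a directed segment from a point $p$ to $S_i(p) \neq p$. By Equation \ref{step}, the $S_1$-move from $(X,Y)$ is the vector
\begin{equation}
\label{moves}
\begin{cases}
(0,1) & \text{if } g(j)=1 \text{ and } v(Y)=0; \\
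(-1,1) & \text{if } g(j)=1 \text{ and } v(Y)=1; \\
(-1,0) & \text{if } g(j)=0 \text{ and } w(Y)=1.
\end{cases}
\end{equation}
In the remaining case $S_1$ fixes $(X,Y)$. The $S_2$-moves point in the three opposite directions.

\subsection{The Height Function}

All moves are edges of the triangulation cut out by the lines on which $X$, $Y$ or $X+Y$ is an integer. Let $\Delta^-(X,Y)$ and $\Delta^+(X,Y)$ be the lower and upper triangles in the unit square with bottom left corner $(X,Y)$. Choose integer-valued functions $W$ and $G$ with
$$W(Y)-W(Y-1)=w(Y), \qquad G(j+1)-G(j)=g(j).$$
Define
\begin{equation}
\label{H}
\begin{aligned}
H(\Delta^-(X,Y))&=W(Y)-G(-X-F^-(Y)), \\
H(\Delta^+(X,Y))&=W(Y)-G(-X-F^+(Y+1)).
\end{aligned}
\end{equation}
The {\it height function\/} is $h=H-H \circ \rho$.

\begin{theorem}[Level Theorem]
\label{level}
The function $h$ changes across an edge if and only if the edge carries exactly one move, and then $h$ is larger by $1$ on the right of the move. Along an orbit that makes such a move, every move is of this kind, and the value of $h$ on the right is always the same.
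\end{theorem}

\startproof
Consider the edges leaving $(X,Y)$ in the directions $(0,1)$, $(-1,1)$ and $(-1,0)$. Let $j=-X-F^-(Y)$, $v=v(Y)$ and $w=w(Y)$. By Equation \ref{H}, the value of $H$ on the right minus the value on the left is, respectively,
\begin{align*}
G(j+1-v)-G(j)&=(1-v)g(j), \\
G(j+1)-G(j+1-v)&=v\,g(j), \\
w-G(j+1)+G(j+1-w)&=w\,(1-g(j)).
\end{align*}
Comparing with Equation \ref{moves}, we see that $H$ rises by $1$ from left to right across each $S_1$-move and is unchanged across other edges. Since $\rho$ reverses orientation, $-H \circ \rho$ does the same for the $S_2$-moves. Two moves on the same edge have opposite directions, so they cancel. This proves the first statement. Note that two moves on the same edge make up a complete orbit.

Now let $m$ and $m'$ be consecutive moves of any other orbit, meeting at $p$. Each $S_i$ either fixes $p$ or has exactly one move into $p$ and one move out. If $S_1$ or $S_2$ fixes $p$, then $m$ and $m'$ are the only moves at $p$, and they have the same value of $h$ on the right. Otherwise there are four moves at $p$. Say that $m$ is an $S_1$-move, so that $m'$ is an $S_2$-move. Then $m$ and $m'$ lie on two of the three edges leaving $p$ in the directions $(1,0)$, $(1,-1)$, $(0,-1)$. The other two moves lie among the opposite three edges. So $m$ and $m'$ bound a sector containing no move, and this sector is on the same side of both. Again the values agree. The case when $m$ is an $S_2$-move is the mirror image.
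\endproof

Let $\Omega^+$ be the union of the closed triangles with $h \geq 1$, and let $\Omega^-$ be the union of those with $h \leq 0$. By the Level Theorem, the edges separating a triangle of $\Omega^+$ from a triangle of $\Omega^-$ are partitioned into orbits. We call these the {\it level curves\/}. A level curve is either closed or unbounded.

\section{The Reference System}

\subsection{Basic Definitions}

Fix an open interval of values of $A$ in $(3/4,1)$. The corresponding values of $\alpha$ form an interval $U \subset (0,1/7)$. Choose an odd $Q>0$ and an integer $Q'$ with $[Q'/Q,(Q'+1)/Q] \subset U$. Put
$$\lambda=Q\alpha-Q'.$$
Since $\lambda$ runs from $0$ to $1$ on this subinterval, the equation $\lambda=A$ has a root $\alpha_0 \in U$. The number $1+\alpha_0 \in (1,2)$ is a root of $Qx^2-(Q+Q'-1)x-2$. A positive rational root would have numerator $1$ or $2$, so $\alpha_0$ is irrational.

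For irrational $\alpha$ near $\alpha_0$, the {\it reference system\/} is given by
$$F_0^{\pm}(Y)=\lfloor \alpha Y+\tfrac12 \pm \tfrac{\lambda}{2} \rfloor, \qquad G_0(j)=\lfloor aj-\tfrac a2 \rfloor.$$
From these we define $g_0,w_0,v_0,W_0,H_0,h_0$ by the formulas of \S 2. On the triangles $\Delta^{\pm}(X,Y)$ we put
$$B=h_0-(\lambda-A)(Y-X).$$

The key quantity is
$$\theta_0=a\alpha(2-A)=\alpha\Big(1+\frac{A(1-A)}{2}\Big).$$
What matters is that $\theta_0>\alpha$. Fix $\theta$ strictly between $\alpha_0$ and the value of $\theta_0$ at $\alpha_0$, and set
$$\eps=(\theta-\alpha_0)/100<10^{-3}.$$

\subsection{Good Strips}

By a {\it row\/} or {\it column\/} we mean the set of triangles between two consecutive horizontal or vertical integer lines.

\begin{lemma}[Strips]
\label{strips}
There are $L \geq 3$ and an open interval $U_0 \subset U$ about $\alpha_0$, of length less than $\eps$, such that the following holds for all irrational $\alpha \in U_0$. Among any $L$ consecutive rows there is one on which $B \leq 1-\theta$ and one on which $B \geq \theta-1$. The same is true for columns.
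\end{lemma}

\startproof
We first reduce the four claims to one. Clearly $B \circ \rho=-B$. Let $\iota(X,Y)=(-X,-Y)$. Since $Q$ is odd, no floor in the reference system has an integer argument. Hence $F_0^+(-Y)=-F_0^-(Y)$, and $w_0$ and $g_0$ are even functions. Therefore $W_0(Y)+W_0(-Y-1)$ and $G_0(j)+G_0(1-j)$ are constant. By Equation \ref{H}, so is $H_0+H_0 \circ \iota$. Thus $B \circ \iota=-B$. So it suffices to find the rows on which $B \leq 1-\theta$.

Below, $o(1)$ denotes a quantity that tends to $0$ uniformly as $\alpha \to \alpha_0$. Let $\varphi(Y)$ be the fractional part of $\alpha Y+\frac12-\frac\lambda2$, and let $\beta=1-\lambda-\alpha$. Then $\beta=\alpha A+o(1)<\alpha$, and $a(2\alpha-\beta)=\theta_0+o(1)$. We have $v_0(Y)=1$ exactly when $\varphi(Y) \geq \beta$. Define
$$E(Y)=W_0(Y)+a(F_0^-(Y)-Y)+a/2.$$
A direct substitution gives
\begin{equation}
\label{incr}
E(Y+1)-E(Y)=\begin{cases} -a & \text{if } \varphi(Y) \in [0,\beta); \\ 1-a & \text{if } \varphi(Y) \in [\beta,1-\alpha); \\ 0 & \text{if } \varphi(Y) \in [1-\alpha,1). \end{cases}
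\end{equation}
Since $w_0(Y)-\lambda=\varphi(Y)-\varphi(Y+Q)$, we also have
$$E(Y)=b(Y)+(\lambda-A)Y+{\rm const}, \qquad b(Y)=-a\varphi(Y)-\sum_{i=1}^Q \varphi(Y+i).$$
As a function of $\varphi(Y)$, the quantity $b$ is piecewise linear of slope $-(Q+a)$. Its discontinuities stay apart as $\alpha \to \alpha_0$. Let $b_*$ be its infimum. Fix a small $\eta>0$. Then $b \leq b_*+\eta$ on an interval of values of $\varphi$ whose length is bounded below. Since $\alpha_0$ is irrational, there is an $L$, uniform near $\alpha_0$, such that any $L$ consecutive integers include an $n$ with $b(n) \leq b_*+\eta$. We show that the row $n \leq Y \leq n+1$ works.

The increments of $b$ are those in Equation \ref{incr}, up to $o(1)$. Going backwards from any $X$ through the interval $[\beta,1-\alpha)$, and using $1-a=a\alpha$, we get
\begin{equation}
\label{lower1}
b(X)-b_* \geq a(\varphi(X)-\alpha-\beta)-o(1).
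\end{equation}
If $\varphi(X)<\alpha$ then $\varphi(X-1) \geq 1-\alpha$. Applying Equation \ref{lower1} to $X-1$, and using $\alpha<1/7$, we get
\begin{equation}
\label{lower2}
b(X)-b_* \geq a(1-2\alpha-\beta)-o(1)>\theta_0.
\end{equation}
So $\varphi(n) \geq \alpha$, and in particular $v_0(n)=1$. Also $\varphi(n)<\alpha+\beta$, for otherwise $b(n)=b(n-1)+1-a+o(1)$.

Equation \ref{H} now reads
\begin{align*}
H_0(\Delta^-(X,Y))&=\lceil a(X+Y)+E(Y) \rceil, \\
H_0(\Delta^+(X,Y))&=\lceil a(X+Y+1)+E(Y+1-v_0(Y)) \rceil.
\end{align*}
Hence, on $\Delta^{\pm}(X,n)$ we have $h_0=\lceil p \rceil-\lceil p' \rceil$, where
$$p=a(n+X'+q)+E(n), \qquad p'=a(n+X'+q)+E(X'),$$
for some $X' \in \{X,X+1\}$ and $q \in \{0,1\}$. Using $a(1+\alpha)=1$, we compute that $p+p' \equiv -\zeta$ mod $1$, where
$$\zeta=a\big(\varphi(n)+\varphi(X')-\beta+2q\alpha\big).$$
Let $\|\cdot\|$ be the distance to the nearest integer. Any two real numbers satisfy $\lceil p \rceil-\lceil p' \rceil \leq p-p'+1-\|p+p'\|$. So
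$$B \leq 1+\eta-\big(b(X')-b_*+\|\zeta\|\big)+o(1).$$
It remains to see that the expression in parentheses is at least $\theta_0-o(1)$.

If $\varphi(X')<\alpha$, this follows from Equation \ref{lower2}. Otherwise $\zeta \geq a(2\alpha-\beta)$, and we are done unless $\zeta>1-a(2\alpha-\beta)$. In that case we combine Equation \ref{lower1} with $\zeta<a(\varphi(X')+3\alpha)$ to get
$$b(X')-b_* \geq 1-6a\alpha-o(1).$$
Since $a\alpha<1/8$, we have $1-6a\alpha>2a\alpha>\theta_0$. Taking $\eta$ and $U_0$ small finishes the proof.
\endproof

\section{Choosing the Parameter}

\subsection{Stages}

From now on we take $\xi=(\delta/2,-\delta/2)$, and we write $\delta'=(1-\alpha)\delta$. Then
\begin{align*}
g(j)=1 &\iff aj \in [-\delta/2,\delta/2) \bmod 1, \\
w(Y)=1 &\iff \alpha Y+\tfrac12 \in [-\delta'/2,\delta'/2) \bmod 1.
\end{align*}
We call the first counting problem {\it narrow\/} and the second {\it wide\/}. The names will be explained in \S \ref{splitsec}. In each problem the {\it phase\/} of an integer $i$ is $i\omega+c$, where $(\omega,c)=(a,0)$ or $(\alpha,\frac12)$, and we ask whether the phase lies in a {\it window\/} centered at $0$. The reference system has the same form, with windows of lengths $a$ and $\lambda$.

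We will pass from the reference windows to the actual ones in {\it stages\/}, each of which changes the length of one window. The stages come in pairs $k^-,k^+$ for $k=1,2,3,\dots$. The pair is wide if $k$ is odd and narrow if $k$ is even. We put the stages in the order
$$1^-,\ 2^-,\ 1^+,\ 3^-,\ 2^+,\ 4^-,\ 3^+,\ \dots$$
and renumber them $n=1,2,3,\dots$. Let $\sigma_n=\pm 1$ be the sign of stage $n$. Say that a pair is {\it open at $n$\/} if its negative stage is at most $n$ and its positive stage exceeds $n$. No pair is open at $0$. One pair is open at $1$ and at each positive stage. Two pairs are open at every other stage.

Set $s_n=2^{-n}\eps^3$ and $T_0=L$.

\begin{lemma}[Parameter]
\label{param}
There are uncountably many irrational $\alpha \in U_0$ for which one can find $\delta$ and coprime pairs $(d_n,p_n)$ with the following properties. Here $e_n=d_n\omega-p_n$, where $\omega$ is $a$ or $\alpha$ according to the type of stage $n$.
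\begin{enumerate}
\item $\displaystyle \delta=a-\sum_{n\ {\rm narrow}} \sigma_ne_n$ and $\displaystyle \delta'=\lambda+\sum_{n\ {\rm wide}} \sigma_ne_n$.
\item Let $n$ be negative, and write the partial sum of its series, through stage $n$, as $I\omega-J$. Then $I$ is even and $J \equiv 2c$ mod $2$.
\item $d_n>Q+2(d_1+\dots+d_{n-1})$ and $0<e_n<d_n^{-3/2}$.
\item Let $\ell_n=4d_n$. Let $T_n=1/e_n$ for wide $n$ and $T_n=a/e_n$ for narrow $n$. Then $T_{n-1}+\ell_n \leq s_nT_n/10$.
\end{enumerate}
We may also require $T_1$ to be as large as we like.
\end{lemma}

\startproof
Let $\delta_n$ and $\delta_n'$ be the partial sums of the two series through stage $n$, considered as functions of $\alpha$. Let $R_n=(1-\alpha)\delta_n-\delta_n'$. Thus $R_0=A-\lambda$. We construct nested open intervals $U_n$, each containing an irrational root of $R_n$. In either variable $\omega=\alpha$ or $\omega=a$, clearing the denominator of $R_n$ gives a nonzero integer polynomial of degree at most $2$. So an irrational root is simple.

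Suppose we have $U_{n-1}$. Let $\omega$ be the variable of stage $n$, and let $\omega_*$ be the root. We have $R_n=R_{n-1}+\chi e_n$, where $\chi$ is $-\sigma_n$ or $-(1-\alpha)\sigma_n$.

We first choose the class of $(d_n,p_n)$ mod $2$. For positive $n$ we take any nonzero class. For negative $n$, Property 2 dictates the class, and we claim that it is nonzero. For $1^-$ it is $(Q,Q'+1)$, and $Q$ is odd. For $2^-$ it is $(1,0)$. For a later stage $k^-$ it is the class used at stage $(k-2)^+$.

Let $\nu$ and $\nu'$ be the (denominator, numerator) vectors of consecutive convergents of $\omega_*$. The vectors $\nu$, $\nu+\nu'$ and $2\nu+\nu'$ are primitive and represent the three nonzero classes. The corresponding fractions $p/d$ lie on the same side of $\omega_*$ as the first convergent, and within $6/d^2$ of $\omega_*$. So there are infinitely many such $p/d$ in the required class at which $R_{n-1}$ and $\chi$ have opposite signs.

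Take one with $d$ large, and let $e_n=d\omega-p$. At $\omega=p/d$ we have $R_n=R_{n-1}$. At $\omega=p/d+d^{-5/2}$ we have $e_n=d^{-3/2}$ and $R_{n-1}=O(d^{-2})$, so $R_n$ has the sign of $\chi$. Hence $R_n$ has a root at which $0<e_n<d^{-3/2}$. If this root were rational, the last inequality would make its denominator larger than $d^{3/2}$. But the root satisfies an integer polynomial with coefficients of size $O(d)$. So the root is irrational.

Let $U_n$ be a small interval about the new root, whose closure lies in $U_{n-1}$. We arrange that $0<e_n<d^{-3/2}$ and $|R_n|<1/n$ on this closure. Since $T_{n-1}$ is bounded on $U_{n-1}$ and $T_n>ad^{3/2}$, Properties 3 and 4 hold for large $d$.

For $\alpha \in \bigcap U_n$ we have $R_n \to 0$, which gives Property 1. This $\alpha$ is irrational because $e_n$ is positive and tends to $0$. As $d \to \infty$ the new roots tend to $\omega_*$ without being equal to it. So at each step there are two choices with disjoint intervals, and we get uncountably many $\alpha$.
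\endproof

Fix one of these parameters. Note that $e_n<s_n$, so $|\delta-a|$ and $|\delta'-\lambda|$ are less than $\eps^3$.

\begin{lemma}
\label{adm}
No phase is an endpoint of the actual window. Equivalently, $\xi$ is admissible.
\end{lemma}

\startproof
Otherwise the length of one window lies in $\Z\omega+\Z$. Then for each large stage $n$ of this type, the tail $\tau_n$ of its series, starting at $n$, equals $I\omega-J$ with $|I|<d_n$. We have
$$|Ip_n-Jd_n|=|d_n\tau_n-Ie_n| \leq 2\sum_{m \geq n} d_m^{-1/2}<1.$$
So $d_n$ divides $I$. Hence $I=J=0$ and $\tau_n=0$. This holds for all large $n$ of the given type, contradicting $e_n>0$.
\endproof

\subsection{Marks}

Stage $n$ changes a window $[-l/2,l/2)$ into a window $[-l'/2,l'/2)$, with $|l-l'|=e_n$. Call the difference of these sets the {\it shell\/} of the stage. For wide $n$, the {\it marks\/} of the stage are the integers $Y$ whose phase lies in the shell. For narrow $n$, they are the numbers $-aj$, where the phase of $j$ lies in the shell.

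\begin{lemma}[Marks]
\label{marks}
Stage $n$ has exactly one mark within $\ell_n$ of each multiple of $T_n$, and no other marks. Call the mark near $0$ the base mark. Every mark of $k^+$ is a mark of $k^-$, and these two stages have the same base mark.
\end{lemma}

\startproof
Write $(d,p,e)=(d_n,p_n,e_n)$. Consider first the pairs of integers $(i,m)$ such that $i\omega-m$ lies in an interval $[\gamma,\gamma+e)$. The pairs with a given value $N=ip-md$ form a coset of $\Z(d,p)$, along which $i\omega-m$ changes in steps of $e$. So exactly one of them qualifies. Since $d(i\omega-m)=ie+N$, it satisfies
$$0 \leq i-(d\gamma-N)/e<d.$$
Thus the qualifying $i$ match the terms of an arithmetic progression of step $1/e$, to within $d/2$.

The shell consists of two half-open intervals of length $e/2$. Translating the left one by $l$ joins them into one half-open interval of length $e$. Since $l=I\omega-J$ with $|I| \leq d$, this translation moves the corresponding integers by at most $d$. So the integers with phase in the shell match a progression of step $1/e$ to within $3d/2$.

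The stage $k^+$ is the next stage of the same type after $k^-$, and it undoes a small part of the change made by $k^-$. So its shell lies in that of $k^-$. Its shell also contains one of the two endpoints of the window produced by $k^-$. By Property 2, these endpoints are the phases of $\pm I/2$, for some $|I| \leq 2d_{k^-}$. So the two stages share a mark of size at most $d_{k^-}$. For either stage, it follows that the progression has a term within $5d/2$ of $0$. The lemma follows.
\endproof

\subsection{Splitting the Height Function}
\label{splitsec}

We use the coordinates
$$t=(X+Y)/2, \qquad r=(Y-X)/2,$$
and we measure distances in the $(t,r)$-plane. The coordinate $r$ records the distance from the kite. The coordinate $t$ is visible only in the arithmetic graph.

\begin{lemma}[Splitting]
\label{split}
To each triangle $\Delta$ one can attach a wide interval and a narrow interval with the following properties. For every $(t,r) \in \Delta$, their endpoints are within $3$ of $t \pm r$ and of $t \pm Ar$, respectively. Writing $(y,x]$ for the interval of the same type as stage $n$, put
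$$f_n(\Delta)=\sigma_n\Big(\#\{\text{marks of stage $n$ in } (y,x]\}-\frac{x-y}{T_n}\Big).$$
Then $|h-B-\sum_n f_n| \leq \eps$.
\end{lemma}

When $x<y$, we count the marks in $(x,y]$ with a minus sign.

\startproof
Let $W_1=W-W_0$ and $G_1=G-G_0$. For $\Delta=\Delta^{\pm}(X,Y)$, let $j$ be the argument of $G$ in Equation \ref{H}. We claim that
$$H(\Delta)=H_0(\Delta)+W_1(\widetilde Y)-G_1(j), \qquad \text{for some } \widetilde Y \in \{Y-1,Y,Y+1\}.$$
Let $j_0$ be the argument of $G_0$ in $H_0(\Delta)$. We must show that the number $W_1(Y)-(G_0(j)-G_0(j_0))$ has the form $W_1(\widetilde Y)$. This is clear when $j=j_0$. Since $\delta'$ is so close to $\lambda$, at any integer at most one of $F^{\pm}$ differs from $F_0^{\pm}$, and only by $1$. So if $j \neq j_0$, then $j-j_0$ equals $W_1(Y)-W_1(Y-1)$ for $\Delta^-$, and $W_1(Y)-W_1(Y+1)$ for $\Delta^+$. As $G_0(j)-G_0(j_0)$ is $0$ or $j-j_0$, the claim follows.

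Let $\widetilde X$ and $j'$ be the corresponding integers for $\rho(\Delta)$. Then
$$h=h_0+\big(W_1(\widetilde Y)-W_1(\widetilde X)\big)-\big(G_1(j)-G_1(j')\big).$$
Take $(\widetilde X,\widetilde Y]$ as the wide interval and $(-aj,-aj']$ as the narrow one. The estimates on the endpoints follow from
$$a(X+\alpha Y)=t-Ar, \qquad a(Y+\alpha X)=t+Ar.$$
By Lemma \ref{adm}, each phase lies in only finitely many shells. So $h-h_0$ is the sum over $n$ of $\sigma_n$ times the number of marks in the relevant interval. By Property 1, the linear terms that we subtract to form $\sum f_n$ add up, with an error less than $\eps$, to
$$\Big((\delta'-\lambda)-A\frac{\delta-a}{a}\Big)(Y-X)=(A-\lambda)(Y-X).$$
This is $B-h_0$.
\endproof

A mark at $m$ affects $f_n$ in a wedge based near $(m,0)$. The wedge is roughly $|t-m|<r$ for a wide stage and $|t-m|<Ar$ for a narrow one.

\section{The Fence and the Ridge}

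\subsection{One Scale at a Time}

Put $\mu_n=\sum_{m \geq n} f_m$. The {\it coordinates of stage $n$\/} are
$$x_n=(t+\kappa r)/T_n, \qquad y_n=(t-\kappa r)/T_n,$$
where $\kappa=1$ for a wide stage and $\kappa=A$ for a narrow one. Say that a triangle is {\it $n$-near\/} a point if it comes within $2T_{n-1}$ of the point. Braces denote fractional parts. The Marks Lemma and Property 4 give the following.

\medskip
\noindent $(*)$ {\it If $\Delta$ is $n$-near $p$, then $f_n(\Delta)$ is within $s_n$ of $\sigma_n(\{y\}-\{x\})$, for some $x$ and $y$ within $s_n$ of $x_n(p)$ and $y_n(p)$.}
\medskip

Indeed, the number of marks up to a given point is, up to an additive constant, the number of multiples of $T_n$ up to some point at most $\ell_n$ away.

\begin{lemma}[Crossing]
\label{cross}
A path in $\Omega^+$ of diameter at least $2T_{n-1}$ meets a triangle on which $\mu_n \geq \theta-5\eps$. A path in $\Omega^-$ of diameter at least $2T_{n-1}$ meets a triangle on which $\mu_n \leq 1-\theta+5\eps$.
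\end{lemma}

\startproof
We prove the first statement by induction, with the sharper bound $\theta-\eps-4(s_1+\dots+s_{n-1})$. Let $n=1$. The center lines of the rows and columns on which $B \leq 1-\theta$ cut the plane into cells of diameter less than $2T_0$. So the path meets a triangle with $h \geq 1$ and $B \leq 1-\theta$. On this triangle $\mu_1 \geq \theta-\eps$, by the Splitting Lemma.

For the induction step, consider the lines $x_n \in \Z-2\sigma_ns_n$ and $y_n \in \Z+2\sigma_ns_n$. By $(*)$, we have $f_n \leq 4s_n$ on every triangle that is $n$-near a point of these lines. The lines cut the plane into cells of diameter less than $2T_n$. So a path of diameter at least $2T_n$ meets one of them, at a point $p$. Take a subpath that starts at $p$ and stops when it first reaches distance $2T_{n-1}$ from $p$. Apply the induction hypothesis to this subpath, and use $\mu_{n+1}=\mu_n-f_n$.

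The second statement has the same proof. We use the rows and columns on which $B \geq \theta-1$, and we reverse the signs of the offsets $2\sigma_ns_n$.
\endproof

Call a point $p$ {\it low\/} if there is an $n$ such that $|p| \geq 20T_{n-1}$ and $\mu_n<\theta-5\eps$ on all triangles $n$-near $p$. Call $p$ {\it high\/} if the same holds with $\mu_n>1-\theta+5\eps$. The Crossing Lemma has the following consequence.

\medskip
\noindent $(**)$ {\it A component of $\Omega^+$ containing a low point $p$ lies within $|p|/10$ of $p$. The same holds for a component of $\Omega^-$ containing a high point $p$.}

\subsection{Between the Scales}

\begin{lemma}[Tail]
\label{tail}
Suppose that both intervals of $\Delta$ have endpoints of size at most $2\eps T_{n+1}$. Then $\mu_{n+1}(\Delta)$ is within $5\eps$ of the number of pairs, open at $n$, whose base mark lies in the corresponding interval of $\Delta$.
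\end{lemma}

\startproof
Among the marks of the stages $m>n$, only base marks can lie in these intervals. If both stages of a pair exceed $n$, their common base mark cancels. An open pair contributes its base mark with a plus sign. The linear terms total at most $4\eps T_{n+1}\sum_{m>n}1/T_m \leq 5\eps$.
\endproof

The base mark of a pair open at $n$ is within $\ell_n$ of $0$. For $n \geq 1$, define the convex sets
\begin{align*}
{\cal O}_n&=\{r \geq 0,\ \ t-r \geq 20T_n,\ \ t+r \leq \eps T_{n+1}\}, \\
{\cal I}_n&=\{Ar-|t| \geq 20T_n,\ \ |t|+r \leq \eps T_{n+1}\}.
\end{align*}
For a triangle $(n+1)$-near ${\cal O}_n$, the intervals contain no base mark of an open pair. So $\mu_{n+1} \leq 5\eps$, and every point of ${\cal O}_n$ is low. For a triangle $(n+1)$-near ${\cal I}_n$, the intervals contain all these base marks, and there is at least one. So $\mu_{n+1} \geq 1-5\eps$, and every point of ${\cal I}_n$ is high.

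It remains to connect these regions across each scale $T_n$. All the connecting paths below lie in the range where the Tail Lemma applies to $\mu_{n+1}$. We write $\alpha'=\alpha+\eps$, and we note that $\alpha+7\eps<\theta-5\eps$.

\subsection{The Fence}

\begin{lemma}[Fence]
\label{fence}
There is an even, continuous, piecewise linear function of $t$ whose graph $\Pi^-$ consists of low points. On $\Pi^-$ we have
$$\max(\eps T_1/4,\ \eps|t|/100) \leq r \leq \max(\eps T_1/4,\ |t|).$$
\end{lemma}

\startproof
We construct the right half. The left half is its mirror image, and the same estimates apply to it. For each $n \geq 2$ we give a path of low points from ${\cal O}_{n-1}$ to ${\cal O}_n$. Along this path we will have $t-r \geq 20T_{n-1}$. Hence the base marks of pairs open at $n-1$ lie outside the intervals of all $n$-near triangles.

Suppose that $n$ is negative. Take the horizontal segment $r=\eps T_n/4$, from $t=\eps T_n/2$ to $t=21T_n$. In the Tail Lemma, only the base mark of stage $n$ can be counted. If it is counted, then it also appears in $f_n$ with a minus sign. So on $n$-near triangles we have
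$$\mu_n \leq (x-y)/T_n+5\eps \leq 6\eps,$$
and the segment is low. For $n=1$ no earlier pair is open, so this argument applies to the whole segment $r=\eps T_1/4$, $|t| \leq 21T_1$. This segment is the middle of $\Pi^-$.

Suppose that $n$ is positive. Follow the ray $y_n=\alpha'x_n$ from $x_n=\eps/4$ until $x_n-y_n=1-3s_n$. Then follow the line $x_n-y_n=1-3s_n$ until $x_n=25$. For either type of stage, on this path we have
$$t-r \geq (y_n-\alpha x_n)T_n \geq \eps^2T_n/4 \geq 20T_{n-1}.$$
The path starts in ${\cal O}_{n-1}$ and ends in ${\cal O}_n$. By the Tail Lemma, $\mu_n \leq f_n+5\eps$ on $n$-near triangles.

The numbers $x,y$ in $(*)$ satisfy $0<y<x<y+1$. If $(y,x]$ contains no integer, then $\{y\}-\{x\} \leq 0$. Otherwise $x \geq 1$ and $\{y\}-\{x\}=1-(x-y)$. This is at most $\alpha'+3s_n$ on the ray and at most $5s_n$ on the line. Hence $\mu_n \leq \alpha+7\eps$, and the path is low.

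Finally, join the end of the $n$th path to the start of the next by a segment in ${\cal O}_n$. The coordinate $t$ increases throughout. The stated bounds hold on each of the paths, and hence on the joining segments.
\endproof

\subsection{The Ridge}

\begin{lemma}[Ridge]
\label{ridge}
There is a path $\Pi^+$ of high points that starts in ${\cal I}_1$, tends to infinity, and lies above $\Pi^-$.
\end{lemma}

\startproof
For each $n \geq 2$ we give a path of high points from ${\cal I}_{n-1}$ to ${\cal I}_n$.

Suppose that $n$ is negative. Take the segment $t=0$, from $r=\eps T_n/2$ to $r=30T_n$. Two pairs are open at $n$, and both base marks are counted on $n$-near triangles. By $(*)$ we have $f_n \geq -1-s_n$. So $\mu_n \geq 1-6\eps$.

Suppose that $n$ is positive. We describe the path in the coordinates $(x_n,-y_n)$. Follow the ray $-y_n=\alpha'x_n$ from $x_n=\eps/4$ to $x_n=1+2s_n$. Then increase $-y_n$ to $1+2s_n$. Then increase $x_n$ and $-y_n$ by $1$ alternately, until both equal $30+2s_n$. For either type of stage, on this path we have $t \geq 0$ and
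$$Ar-t \geq a(-y_n-\alpha x_n)T_n \geq a\eps^2T_n/4 \geq 20T_{n-1}.$$
The path starts in ${\cal I}_{n-1}$ and ends in ${\cal I}_n$. One pair is open at $n$. It is also open at $n-1$, so its base mark is counted on all $n$-near triangles. Hence $\mu_n \geq f_n+1-5\eps$.

On the ray, the number $y$ in $(*)$ satisfies $0<-y \leq \alpha'+2s_n$. So $\{y\}-\{x\} \geq -\alpha'-2s_n$. On the rest of the path, either $\{x\} \leq 3s_n$ or $\{y\} \geq 1-3s_n$. So $\{y\}-\{x\} \geq -3s_n$. Hence $\mu_n \geq 1-\alpha-7\eps$, and the path is high.

Join successive paths by segments in the regions ${\cal I}_n$. On the resulting path $r>|t|$ and $r \geq 20T_1$, so the path lies above $\Pi^-$.
\endproof

\noindent
{\bf Remark:\/}
The positive stages explain why we needed $\theta>\alpha$. At such a stage the ridge is handed over from one counting problem to the other. The wide and narrow wedges have different slopes, and the mismatch costs $(1-A)/(1+A)=\alpha$ in height. The reference system absorbs any loss smaller than $\theta$.

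\section{The End of the Proof}

\subsection{An Unbounded Level Curve}

\begin{lemma}
\label{sea}
Some point $q^+ \in \Pi^+$ lies in an unbounded component of $\R^2-\Omega^-$. Some point $q^- \in \Pi^-$ lies in an unbounded component of $\R^2-\Omega^+$.
\end{lemma}

\startproof
We prove the first statement. The second has the same proof. Consider the components of $\Omega^-$ that meet $\Pi^+$. By $(**)$ they are compact. Define the {\it hull\/} of such a component by adding its bounded complementary regions. Any two hulls are disjoint or nested. By $(**)$ again, a bounded set meets only finitely many hulls. So the maximal hulls form a locally finite family of disjoint compact sets. They cannot cover the unbounded connected set $\Pi^+$. Choose $q^+ \in \Pi^+$ outside all the hulls.

Suppose that the component of $\R^2-\Omega^-$ containing $q^+$ were bounded. Its outer boundary would lie in one component of $\Omega^-$, which would separate $q^+$ from infinity. This component would meet $\Pi^+$, and its hull would contain $q^+$. This is a contradiction.
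\endproof

\begin{lemma}
\label{curve}
There is a level curve that is not closed and lies above $\Pi^-$.
\end{lemma}

\startproof
Join $q^-$ to $q^+$ by a polygonal path that stays above $\Pi^-$ after its first point and meets the level curves transversely, away from vertices. The path starts where $h \leq 0$ and ends where $h \geq 1$. So its total signed crossing number with the level curves is $\pm 1$.

All level curves lie in $\Omega^+ \cap \Omega^-$. By Lemma \ref{sea}, a closed level curve has winding number $0$ about both $q^-$ and $q^+$, and so it contributes $0$ to the total. Hence the path crosses a level curve $\Gamma$ that is not closed. Since $\Gamma$ is an unbounded connected subset of $\Omega^+$, it contains no low point, by $(**)$. So $\Gamma$ misses $\Pi^-$, and lies entirely above it.
\endproof

\subsection{Proof of the Main Theorem}

By the Fence Lemma, the curve $\Gamma$ lies in the region
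$$r \geq \eps T_1/4, \qquad r \geq \eps|t|/100.$$
By the Level Theorem, $\Gamma$ is traced by a bi-infinite, non-periodic orbit of the alternating maps $S_1,S_2$. Its successive points, with $\rho$ applied to every second one, are the labels of a sequence of points of $(\xi+\Lambda) \cap \Sigma_2$, indexed by $\Z$. Each point of the sequence is carried to the next by a half turn.

We take $T_1$ so large that the Pinwheel Lemma applies to all these points. Then they lie, in order, on a single outer billiards orbit $\{z_m\}$. The orbit is defined for all time because $\xi$ is admissible.

The region above contains $O(R^2)$ lattice points with $r \leq R$. The non-periodic orbit of $S_1,S_2$ visits each of them at most twice. A half turn with a given value of $r$ takes $O(r)$ steps, and stays at distance comparable to $r$ from the kite. Hence only $O(R^3)$ integers $m$ satisfy $|z_m| \leq R$. In particular, $|z_m| \to \infty$ as $m \to \pm\infty$.

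By the Parameter Lemma, this happens for uncountably many $A$ in the interval that we fixed in \S 3. That interval was arbitrary, so the Main Theorem is proved.

\section{References}

\noindent
[{\bf DF\/}] D. Dolgopyat and B. Fayad, {\it Unbounded orbits for semicircular outer billiard\/}, Ann. Henri Poincar\'e {\bf 10\/}:357--375 (2009).

\medskip\noindent
[{\bf G\/}] D. Genin, {\it Research announcement: boundedness of orbits for trapezoidal outer billiards\/}, Electron. Res. Announc. Math. Sci. {\bf 15\/}:71--78 (2008).

\medskip\noindent
[{\bf GS\/}] E. Gutkin and N. Sim\'anyi, {\it Dual polygonal billiards and necklace dynamics\/}, Comm. Math. Phys. {\bf 143\/}:431--449 (1992).

\medskip\noindent
[{\bf He\/}] E. Hecke, {\it \"Uber analytische Funktionen und die Verteilung von Zahlen mod. eins\/}, Abh. Math. Sem. Univ. Hamburg {\bf 1\/}:54--76 (1922).

\medskip\noindent
[{\bf Ho\/}] W. P. Hooper, {\it Renormalization of polygon exchange maps arising from corner percolation\/}, Invent. Math. {\bf 191\/}:255--320 (2013).

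\medskip\noindent
[{\bf K\/}] R. Ko\l odziej, {\it The antibilliard outside a polygon\/}, Bull. Polish Acad. Sci. Math. {\bf 37\/}:163--168 (1989).

\medskip\noindent
[{\bf L\/}] L. Li, {\it On Moser's boundedness problem of dual billiards\/}, Ergodic Theory Dynam. Systems {\bf 29\/}:613--635 (2009).

\medskip\noindent
[{\bf M\/}] J. Moser, {\it Is the solar system stable?\/}, Math. Intelligencer {\bf 1\/}:65--71 (1978).

\medskip\noindent
[{\bf N\/}] B. H. Neumann, {\it Sharing ham and eggs\/}, Iota, Manchester University (1959).

\medskip\noindent
[{\bf P\/}] G. Pete, {\it Corner percolation on $\Z^2$ and the square root of $17$\/}, Ann. Probab. {\bf 36\/}:1711--1747 (2008).

\medskip\noindent
[{\bf S1\/}] R. E. Schwartz, {\it Unbounded orbits for outer billiards I\/}, J. Mod. Dyn. {\bf 1\/}:371--424 (2007).

\medskip\noindent
[{\bf S2\/}] R. E. Schwartz, {\it Outer Billiards on Kites\/}, Annals of Math. Studies {\bf 171\/}, Princeton University Press (2009); arXiv:0709.1229.

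\medskip\noindent
[{\bf S3\/}] R. E. Schwartz, {\it Outer billiards, the arithmetic graph, and the octagon\/}, arXiv:1006.2782 (2010).

\medskip\noindent
[{\bf S4\/}] R. E. Schwartz, {\it Outer billiards on the Penrose kite: compactification and renormalization\/}, arXiv:1102.4635 (2011).

\medskip\noindent
[{\bf S5\/}] R. E. Schwartz, {\it The plaid model and outer billiards on kites\/}, arXiv:1511.09091 (2015).

\medskip\noindent
[{\bf So\/}] A. Sorrentino, {\it Unbounded orbits in $C^1$-generic centrally symmetric strictly convex outer billiards\/}, arXiv:2610.06418 (2026).

\medskip\noindent
[{\bf VS\/}] F. Vivaldi and A. Shaidenko, {\it Global stability of a class of discontinuous dual billiards\/}, Comm. Math. Phys. {\bf 110\/}:625--640 (1987).

\end{document}
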